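\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{dsfont}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\I}{\mathds{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\class}[1]{\textup{#1}}
\newcommand{\PP}{\class{PP}}
\newcommand{\GapP}{\class{GapP}}
\newcommand{\QRG}{\class{QRG}(1)}
\newcommand{\CQRG}{\class{CQRG}(1)}
\newcommand{\MQRG}{\class{MQRG}(1)}
\newcommand{\Ayes}{A_{\textup{yes}}}
\newcommand{\Ano}{A_{\textup{no}}}

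\begin{document}

\title{A short proof of the Ghosh--Watrous bounds\\
  on one-turn quantum refereed games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper gives a short proof of two theorems of Ghosh and Watrous about
  games in which two opponents each submit one quantum state to an efficient
  referee.
  The theorems state that $\CQRG$, where one player's message is classical, is
  contained in $\exists\cdot\PP$, and that $\MQRG$, where the referee begins by
  measuring one player's message, is contained in $\class{P}\cdot\PP$.
  We prove the stronger containment $\MQRG\subseteq\exists\cdot\PP$, which
  implies both.
  The proof applies an elementary form of Aaronson's postselected learning
  argument twice, once for each player.
  Beyond linear algebra, it assumes only the min-max theorem and the basic
  properties of $\GapP$ functions.
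\end{abstract}

\section{Introduction}

Several complexity classes can be described by a contest between two
all-powerful players, Alice and Bob, who argue for opposite answers before an
efficient referee.
If each player submits a single string, the class obtained is
$\class{S}_2^p$ \cite{Can96,RS98}.
If each submits a single quantum state, it is $\QRG$, which Jain and Watrous
\cite{JW09} placed in $\class{PSPACE}$.

Ghosh and Watrous \cite{GW20} found better bounds for two subclasses of $\QRG$.
In $\CQRG$, Alice's message is a random classical string.
In $\MQRG$ her message is quantum, but the referee converts it into a string by
a measurement before turning to Bob's message.
Their main results are
\begin{equation}
  \label{eq:GW}
  \CQRG\subseteq\exists\cdot\PP
  \qquad\text{and}\qquad
  \MQRG\subseteq\class{P}\cdot\PP.
\end{equation}
For the first containment, they sparsify Alice's strategy in the manner of
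Alth\"ofer \cite{Alt94} and Lipton and Young \cite{LY94}, using Tropp's matrix
tail bound \cite{Tro12}.
For the second, they also introduce an intermediate class
$\class{QMA}\cdot\PP$.
Reaching that class takes a Hoeffding inequality for dependent random
variables.
Bounding it takes a calculus of $\class{Gap}\cdot\PP$ functions, which rests on
the closure of $\PP$ under truth-table reductions \cite{FR96}.

A different technique comes from Aaronson's proof that
$\class{BQP/qpoly}\subseteq\class{PP/poly}$ \cite{Aar05}.
He showed that if some state passes every test in a family almost surely, then
a substitute for it can be made by postselecting the maximally mixed state on a
few of the tests.
Karaiskos, Raza, Rudolph, Koh, and Gharibian \cite{KRRKG26} recently combined
this idea with a quantum union bound and a search procedure driven by $\PP$
queries, proving $\class{qc-}\Sigma_2\subseteq\class{P}^{\PP}$.
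Theirs is the closest earlier argument to the one given here.
It concerns a quantum proof facing a classical challenge, which is the setting
of $\CQRG$ with the players exchanged, and in that setting their bound is
sharper than $\exists\cdot\PP$.
It relies on the honest state withstanding \emph{every} classical challenge.
In an $\MQRG$ game, however, even an optimal state for Bob may lose badly on
some outcomes of the referee's measurement.

In this paper we show that two uses of Aaronson's idea give
$\MQRG\subseteq\exists\cdot\PP$, and hence both parts of \eqref{eq:GW}.
Short lists of measurement outcomes describe certain states for Bob.
Each of those states defines a test on Alice's message, so short lists of such
lists describe certain states for Alice.
The first use shows that, on a yes-instance, one of Alice's described states
beats all of Bob's described states.
The second shows that this state retains a noticeable chance of winning against
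\emph{arbitrary} states, a property that a $\PP$ predicate can check.

This two-level argument, and the containment it yields, appear to be new.
It needs no matrix tail bound, no Hoeffding inequality for dependent variables,
no intermediate class, no $\class{Gap}\cdot\PP$ functions or truth-table
closure, and no search procedure.
The supporting lemmas are versions of known facts.
They are credited where they appear, and all of them are proved.

\section{Preliminaries}

The first three subsections below fix conventions and record the standard
connection between quantum circuits and counting.
The fourth proves the form of Aaronson's argument that we use.

\subsection*{Complexity theory conventions}

Let $\Sigma=\{0,1\}$, and write $\wt(z)$ for the number of ones in a string
$z$.
A \emph{polynomially bounded} function is a map $\mathbb{N}\to\mathbb{N}$
computable in polynomial time with input and output in unary.
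Its argument, the input length, is left implicit.

\begin{definition}
  A promise problem $A=(\Ayes,\Ano)$ belongs to $\exists\cdot\PP$ if, for some
  language $B\in\PP$ and polynomially bounded $p$, the set
  $\{u\in\Sigma^p:\langle x,u\rangle\in B\}$ is nonempty when $x\in\Ayes$ and
  empty when $x\in\Ano$.
  The class $\class{P}\cdot\PP$ is defined by requiring instead that this set
  have more than $2^p/2$ elements when $x\in\Ayes$ and at most $2^p/2$ when
  $x\in\Ano$.
\end{definition}

Note that $\exists\cdot\PP\subseteq\class{P}\cdot\PP$.
Indeed, prefix a bit $b$ to $u$, and accept if $b=0$ or
$\langle x,u\rangle\in B$.
This is a $\PP$ predicate, and it holds for more than half of the strings $bu$
exactly when $\langle x,u\rangle\in B$ for some $u$.

\subsection*{Counting complexity}

A $\GapP$ function is a difference of two $\#\class{P}$ functions.
We use the following facts from Fenner, Fortnow, and Kurtz \cite{FFK94}.
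A language is in $\PP$ if and only if it equals $\{a:f(a)>0\}$ for some
$f\in\GapP$.
The class $\GapP$ contains all polynomial-time computable integer functions,
and is closed under subtraction and under polynomial-time preprocessing of the
input.
Finally, if $f\in\GapP$ and $p$ is polynomially bounded, then
$\sum_{y\in\Sigma^p}f(a,y)$ and $\prod_{j=1}^p f(a,j)$ are $\GapP$ functions
of $a$.

Consider matrices $Z_a$, one for each string $a$, where $Z_a$ acts on a number
of qubits computable in unary from $a$ in polynomial time.
(Scalars are the case of zero qubits.)
We call $\{Z_a\}$ a \emph{$\GapP$ family} if
\begin{equation}
  \bra{z}Z_a\ket{w}=2^{-h}\bigl(f_0(a,z,w)+i f_1(a,z,w)\bigr)
\end{equation}
for some $f_0,f_1\in\GapP$ and polynomially bounded $h$.
For a $\GapP$ family of real scalars, the language $\{a:Z_a>0\}$ is therefore
in $\PP$.

\begin{lemma}
  \label{lemma:closure}
  $\GapP$ families are closed under adjoints, traces, multiplication by $\GapP$
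  families of scalars, sums $\sum_{y\in\Sigma^p}Z_{a,y}$, and products
  $Z_{a,1}\cdots Z_{a,p}$, where $p$ is polynomially bounded and the dimensions
  match.
\end{lemma}

\begin{proof}
  In each case, an entry of the result is a sum, indexed by strings of
  polynomial length, of products of polynomially many given entries or their
  conjugates.
  Bring the denominators to a common power of two, and expand each product of
  numerators as
  \begin{equation}
    \prod_{j=1}^t (f_{j,0}+if_{j,1})
    =\sum_{s\in\Sigma^t} i^{\wt(s)}\prod_{j=1}^t f_{j,s_j}.
  \end{equation}
  The real and imaginary parts of the resulting numerator are in $\GapP$ by the
  facts above.
\end{proof}

\subsection*{Quantum states and circuits}

A \emph{state} is a density operator, and a \emph{test} is an operator $E$ with
$0\leq E\leq\I$.
The Frobenius norm is $\norm{K}_2=\sqrt{\tr(KK^{\ast})}$.
As in \cite{GW20}, circuits consist of Hadamard gates, Toffoli gates, phase
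gates $\operatorname{diag}(1,i)$, and gates that create a qubit in the state
$\ket{0}$ or discard a qubit.
A circuit $C$ is identified with its channel, whose adjoint is written
$C^{\ast}$.
A family $\{C_x\}$ is \emph{polynomial-time generated} if a description of
$C_x$ is computable from $x$ in polynomial time.
The next observation goes back to Fortnow and Rogers \cite{FR99}.

\begin{lemma}
  \label{lemma:circuits}
  If $\{C_x\}$ is polynomial-time generated, then the operators
  $C_x^{\ast}(\ket{y}\bra{y})$, indexed by $x$ and an output string $y$, form a
  $\GapP$ family.
\end{lemma}

\begin{proof}
  Create all new qubits at the start and postpone all discarding to the end.
  If $U_1,\ldots,U_s$ are the unitary gates and $\Pi_y$ projects the output
  qubits onto $\ket{y}$, then
  \begin{equation}
    \bra{z}C_x^{\ast}(\ket{y}\bra{y})\ket{w}
    =\bra{z0\cdots0}\,U_1^{\ast}\cdots U_s^{\ast}\,\Pi_y\,
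    U_s\cdots U_1\,\ket{w0\cdots0}.
  \end{equation}
  Every Hadamard gate appears twice; multiply one occurrence by $\sqrt2$ and
  divide the other by $\sqrt2$.
  All factors now have polynomial-time computable entries in
  $\{0,\pm1,\pm i,\pm\frac12\}$, so Lemma~\ref{lemma:closure} applies.
\end{proof}

\subsection*{Postselected learning}

For a list $L=(E_1,\ldots,E_t)$ of operators on $n$ qubits, define the positive
semidefinite operator
\begin{equation}
  \Gamma(L)=KK^{\ast},\qquad\text{where}\quad K=E_t\cdots E_1.
\end{equation}
Lists may contain repetitions, and $\Gamma$ of the empty list is $\I$.
The following lemma is a matrix form of the argument in
\cite[Section~3]{Aar05}.

\begin{lemma}
  \label{lemma:learning}
  Let $\E$ be a set of tests on $n\geq1$ qubits, and let
  $\varepsilon=(12n)^{-2}$.
  Each of the following statements implies the next.
  \begin{enumerate}
  \item
    Some state $\xi$ satisfies $\tr(E\xi)\geq1-\varepsilon$ for all $E\in\E$.
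  \item
    Every list $L$ of at most $6n$ elements of $\E$ satisfies
    $\tr\Gamma(L)\geq1/4$.
  \item
    For some list $L$ of at most $6n$ elements of $\E$, the operator
    $\Gamma(L)$ is nonzero and the state $\tau=\Gamma(L)/\tr\Gamma(L)$
    satisfies $\tr(E\tau)>2/3$ for all $E\in\E$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume statement 1.
  For $E\in\E$ we have $(\I-E)^2\leq\I-E$, so
  $\norm{(\I-E)\sqrt{\xi}}_2\leq\sqrt{\varepsilon}$.
  A product $K=E_t\cdots E_1$ of $t\leq6n$ elements of $\E$ obeys the
  telescoping identity $\I-K=\sum_{j=1}^t E_t\cdots E_{j+1}(\I-E_j)$.
  Since $\sqrt{\xi}$ and all tests have operator norm at most~1,
  \begin{equation}
    \sqrt{\tr(KK^{\ast})}\geq\norm{K\sqrt{\xi}}_2
    \geq1-\norm{(\I-K)\sqrt{\xi}}_2
    \geq1-t\sqrt{\varepsilon}\geq\frac12 .
  \end{equation}
  This is statement 2.

  Now assume that statement 2 holds and statement 3 fails.
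  Then for each list $L$ of fewer than $6n$ elements there is an $E\in\E$ with
  \begin{equation}
    \tr\bigl(E\,\Gamma(L)\,E\bigr)\leq\tr\bigl(E\,\Gamma(L)\bigr)
    \leq\frac23\tr\Gamma(L),
  \end{equation}
  where the first inequality holds because $E^2\leq E$.
  Appending $E$ to $L$ thus multiplies $\tr\Gamma(L)$ by at most $2/3$.
  After $6n$ such steps from the empty list, the trace is at most
  $2^n(2/3)^{6n}=(128/729)^n<1/4$, contrary to statement 2.
\end{proof}

\section{Complexity classes for games with a measured player}

We now recall the two classes of \cite{GW20}.
A \emph{referee} consists of polynomial-time generated circuit families
$\{P_x\}$ and $\{Q_x\}$.
On input $x$, Alice and Bob independently submit an $n$-qubit state $\rho$ and
an $m$-qubit state $\sigma$.
The referee measures $P_x(\rho)$ in the standard basis to get a string
$y\in\Sigma^k$, and then measures the single qubit
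$Q_x(\ket{y}\bra{y}\otimes\sigma)$.
Alice wins on outcome 1 and Bob on outcome 0.
Here $n$, $m$, and $k$ are polynomially bounded.

Suppressing $x$ from the notation, define the tests
\begin{equation}
  M_y=P_x^{\ast}(\ket{y}\bra{y})
  \qquad\text{and}\qquad
  T_y=(\bra{y}\otimes\I)\,Q_x^{\ast}(\ket{0}\bra{0})\,(\ket{y}\otimes\I).
\end{equation}
Both are $\GapP$ families by Lemma~\ref{lemma:circuits}.
The string $y$ occurs with probability $\tr(M_y\rho)$, after which Bob wins
with probability $\tr(T_y\sigma)$.
Define linear maps
\begin{equation}
  \Psi(\sigma)=\sum_{y\in\Sigma^k}\tr\bigl((\I-T_y)\sigma\bigr)M_y
  \qquad\text{and}\qquad
  \Phi(\rho)=\sum_{y\in\Sigma^k}\tr(M_y\rho)\,T_y .
\end{equation}
For states $\rho$ and $\sigma$, these are the tests that the two players face.
Alice wins with probability $\tr(\Psi(\sigma)\rho)$, and Bob with the
complementary probability $\tr(\Phi(\rho)\sigma)$.
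The \emph{value} of the game is
\begin{equation}
  \label{eq:value}
  \omega_x=\max_{\rho}\min_{\sigma}\tr(\Psi(\sigma)\rho)
  =\min_{\sigma}\max_{\rho}\tr(\Psi(\sigma)\rho).
\end{equation}
The second equality is the min-max theorem \cite{Sio58}, which permits this
exchange for any real bilinear function on a product of two nonempty compact
convex sets in finite dimensions.

\begin{definition}
  A promise problem $A$ belongs to $\MQRG$ if some referee has
  $\omega_x\geq2/3$ for all $x\in\Ayes$ and $\omega_x\leq1/3$ for all
  $x\in\Ano$.
  It belongs to $\CQRG$ if this can be achieved with every $P_x$ equal to the
  identity.
\end{definition}

We need the error to be small relative to the message length.
Parallel repetition achieves this, just as it does for $\class{QMA}$
\cite{KSV02}.

\begin{lemma}
  \label{lemma:error}
  Every $A\in\MQRG$ has a referee with $m=n\geq1$ such that, for
  $\delta=(24n)^{-2}$, we have $\omega_x\geq1-\delta$ on $\Ayes$ and
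  $\omega_x\leq\delta$ on $\Ano$.
  If $A\in\CQRG$, then $P_x$ can be taken to be the identity.
\end{lemma}

\begin{proof}
  Pad both messages to a common length $\ell\geq1$ with qubits that $Q_x$
  discards.
  Play an odd number $t$ of copies of the game, and let the majority decide.
  This is again a referee, with first circuit $P_x^{\otimes t}$ and message
  length $n=t\ell$.

  By \eqref{eq:value}, the player who ought to win has a state for the original
  game that presents the opponent with a test $E_1\leq\I/3$.
  Put $E_0=\I-E_1$.
  Against $t$ copies of that state, the opponent faces the test
  \begin{equation}
    \sum_{\substack{z\in\Sigma^t\\ \wt(z)>t/2}}
    E_{z_1}\otimes\cdots\otimes E_{z_t}
    \leq 2^{-t/2}(E_0+2E_1)^{\otimes t}
    \leq\Bigl(\frac89\Bigr)^{t/2}\I .
  \end{equation}
  Take $t=2\ell+c$ for a sufficiently large odd constant $c$.
  Then $n\leq t^2$, and $(8/9)^{t/2}\leq(24t^2)^{-2}\leq\delta$.
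\end{proof}

From now on, referees are as in Lemma~\ref{lemma:error}, and
$\varepsilon=(12n)^{-2}=4\delta$.

\section{Upper-bound on CQRG(1)}

The first containment in \eqref{eq:GW} can be read off from
Lemma~\ref{lemma:learning}.
The next section subsumes it, but the direct proof introduces the lists needed
there.
It is essentially the argument of \cite{KRRKG26}, with the existential
quantifier taking the place of their search.

A \emph{list for Bob} is a list $v=(y_1,\ldots,y_t)$ of at most $6n$ strings in
$\Sigma^k$.
It determines the operator
\begin{equation}
  Y_v=\Gamma(T_{y_1},\ldots,T_{y_t})
\end{equation}
and, if $Y_v\neq0$, the state $\sigma_v=Y_v/\tr Y_v$.
We encode a list in $6n$ slots of equal length, each with a bit saying whether
it is used.
An unused slot contributes an identity factor.
By Lemma~\ref{lemma:closure}, the operators $Y_v$ form a $\GapP$ family indexed
by $\langle x,v\rangle$.

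\begin{theorem}
  $\CQRG\subseteq\exists\cdot\PP$.
\end{theorem}

\begin{proof}
  Let $A\in\CQRG$.
  The language $\{\langle x,v\rangle:\tr Y_v<1/4\}$ is in $\PP$.
  Consider Lemma~\ref{lemma:learning} with $\E=\{T_y:y\in\Sigma^k\}$.
  If $x\in\Ano$, then Bob's optimal state satisfies statement~1, because Alice
  can force any outcome $y$.
  So statement~2 holds, and no $v$ has $\tr Y_v<1/4$.
  If $x\in\Ayes$, then no state for Bob wins with probability above $2/3$
  against every $y$.
  So statement~3 fails, hence so does statement~2, and some $v$ has
  $\tr Y_v<1/4$.
\end{proof}

\section{Upper-bound on MQRG(1)}

For the general case we repeat the construction on Alice's side.
A \emph{list for Alice} is a list $u=(v_1,\ldots,v_s)$ of at most $6n$ lists
for Bob.
It determines the operator
\begin{equation}
  X_u=\Gamma\bigl(\Psi(Y_{v_1}),\ldots,\Psi(Y_{v_s})\bigr)
\end{equation}
and, if $X_u\neq0$, the state $\rho_u=X_u/\tr X_u$.
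Encoded in slots as before, $u$ is a string of length $6n(1+6n(k+1))$.

The next lemma is the main step.
It guarantees Alice a winning probability of only $\varepsilon/2=2\delta$, but
that is twice what she can guarantee on a no-instance.

\begin{lemma}
  \label{lemma:strategy}
  If $\omega_x\geq1-\varepsilon$, then there is a list $u$ for Alice such that
  $X_u\neq0$ and $\lambda_{\max}(\Phi(\rho_u))\leq1-\varepsilon/2$.
\end{lemma}

\begin{proof}
  Alice's optimal state passes each test in $\{\Psi(\sigma_v):Y_v\neq0\}$ with
  probability at least $1-\varepsilon$.
  Apply Lemma~\ref{lemma:learning} to this set.
  Since $\Psi(Y_v)$ is a positive multiple of $\Psi(\sigma_v)$, the state in
  statement~3 equals $\rho_u$ for some list $u$ with $X_u\neq0$.
  This state beats every $\sigma_v$ with probability above $2/3$.
  Writing $\mu(y)=\tr(M_y\rho_u)$ for the distribution of the referee's
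  outcome, we therefore have
  \begin{equation}
    \label{eq:beats-lists}
    \sum_{y\in\Sigma^k}\mu(y)\tr(T_y\sigma_v)<\frac13
    \qquad\text{whenever $Y_v\neq0$.}
  \end{equation}

  Now let $\sigma$ be an arbitrary state for Bob, and let
  $G=\{y:\tr(T_y\sigma)\geq1-\varepsilon\}$.
  Lemma~\ref{lemma:learning}, applied to $\{T_y:y\in G\}$ with $\xi=\sigma$,
  gives a state $\sigma_v$ with $\tr(T_y\sigma_v)>2/3$ for all $y\in G$.
  By \eqref{eq:beats-lists}, this forces $\mu(G)<1/2$.
  On each outcome outside $G$, the state $\sigma$ loses with probability more
  than $\varepsilon$.
  Hence $\tr(\Phi(\rho_u)\sigma)\leq1-\varepsilon/2$, and maximizing over
  $\sigma$ completes the proof.
\end{proof}

It remains to test the largest eigenvalue, which we do through the trace of a
power.
Ghosh and Watrous use this device too, attributing it to the unpublished proof
of $\class{QMA}\subseteq\PP$ announced in \cite{KW00}.

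\begin{theorem}
  \label{theorem:main}
  $\MQRG\subseteq\exists\cdot\PP$.
\end{theorem}

\begin{proof}
  Let $A\in\MQRG$ and put $r=n/\delta=576n^3$.
  Let $B$ consist of the pairs $\langle x,u\rangle$, with $u$ a list for Alice,
  for which
  \begin{equation}
    \label{eq:predicate}
    \tr\bigl(\Phi(X_u)^r\bigr)<(1-\delta)^r\,(\tr X_u)^r .
  \end{equation}
  A fixed number of applications of Lemma~\ref{lemma:closure} shows, in turn,
  that $\Psi(Y_v)$, $X_u$, and $\Phi(X_u)$ are $\GapP$ families.
  As $1/\delta$ is an integer, the same holds for both sides of
  \eqref{eq:predicate} once they are multiplied by $\delta^{-r}$, and so for
  their difference.
  Thus $B\in\PP$.

  If $X_u=0$, then \eqref{eq:predicate} is false.
  Otherwise it says that $\tr(\Phi(\rho_u)^r)<(1-\delta)^r$, where
  $\Phi(\rho_u)$ is a positive semidefinite operator in dimension $2^n$.

  Suppose $x\in\Ayes$.
  The list $u$ from Lemma~\ref{lemma:strategy} has
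  $\lambda_{\max}(\Phi(\rho_u))\leq1-2\delta\leq(1-\delta)^2$, so
  \begin{equation}
    \tr\bigl(\Phi(\rho_u)^r\bigr)\leq2^n(1-\delta)^{2r}
    \leq2^ne^{-n}(1-\delta)^r<(1-\delta)^r .
  \end{equation}
  Hence $\langle x,u\rangle\in B$.

  Suppose $x\in\Ano$.
  Bob can beat every state with probability at least $1-\delta$, so each $u$
  with $X_u\neq0$ satisfies
  \begin{equation}
    \tr\bigl(\Phi(\rho_u)^r\bigr)\geq\lambda_{\max}(\Phi(\rho_u))^r
    \geq(1-\delta)^r .
  \end{equation}
  Hence $\langle x,u\rangle\notin B$ for every $u$.
\end{proof}

Together with the inclusions $\CQRG\subseteq\MQRG$ and
$\exists\cdot\PP\subseteq\class{P}\cdot\PP$, Theorem~\ref{theorem:main} yields
both results of \cite{GW20}.

\begin{cor}[Ghosh and Watrous]
  $\CQRG\subseteq\exists\cdot\PP$ and $\MQRG\subseteq\class{P}\cdot\PP$.
\end{cor}

\section{Conclusion}

Both Ghosh--Watrous containments follow from one elementary lemma on products
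of tests, and the bound $\exists\cdot\PP$ turns out to hold for the larger of
their two classes.
The referee's intermediate measurement is what makes the construction possible:
it expresses every test that Bob can face as a mixture of tests $T_y$ with
short names.
A general $\QRG$ referee comes with no such family, so the argument does not
settle the question, raised in \cite{GW20}, of whether $\QRG$ lies in the
counting hierarchy.

\end{document}
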